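\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ww}{\mathtt{W}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\JJ}{\mathrm{J}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\sus}{\mathbf{s}}
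\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\sy}{\mathrm{sym}}
\DeclareMathOperator*{\colim}{colim}

\title[The exact range of stabilisation]{Localisation of substitudes and the exact range of stabilisation for higher braided operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the stabilisation of localised $n$-operads. It applies to every proper fundamental localiser $\Ww$, every combinatorial symmetric monoidal model category with cofibrant unit, and every $n\ge1$. In particular, $\Ww$-local $n$-operads stabilise in all such model categories if and only if the sphere $S^{n-1}$ is $\Ww$-aspherical.

The stabilisation theorem of Batanin and White concerns the localisers $\Ww_k$. We show that, in the form in which they state it, it fails for simplicial sets, and we determine exactly when it holds. Their Baez--Dolan theorem remains valid. We also characterise the substitudes for which the localisation of algebras is computed on underlying presheaves. No tameness hypothesis is needed.
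\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Batanin \cite{Bat10} introduced locally constant $n$-operads as a higher analogue of braided operads. They are the $n$-operads on which quasibijections act by weak equivalences. Batanin and White \cite{BW22} placed this notion in a general framework. They consider a substitude $(P,A)$, that is, a coloured operad with a category $A$ of distinguished unary operations, and a proper fundamental localiser $\Ww$. They localise the presheaves on $A$ with respect to $\Ww$ and lift the localisation to $P$-algebras.

Their main application is a Stabilisation Theorem \cite[Theorem 14.1.2]{BW22}. (We use the numbering of the arXiv version.) Let $\VV$ be a combinatorial symmetric monoidal model category with cofibrant unit, and let $\Ww_k$ be the localiser of $k$-equivalences. The theorem asserts that, for $n\ge3$ and $1\le k\le n-1$, symmetrisation is a Quillen equivalence from a left Bousfield localisation of $n$-operads in $\VV$ to symmetric operads in $\VV$. The local objects are to be the $\Ww_k$-locally constant operads. There is a parallel assertion for the suspension from $n$-operads to $m$-operads.

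It is natural to ask for the optimal range, and for what happens with other localisers. In this paper we answer both questions, for each $\VV$ separately.

The answer requires a correction of the statement above. Bousfield localisation of $n$-operads does not change the derived counit of symmetrisation. At the simplicial operad $Com$, the binary part of this counit is the map $S^{n-1}\to *$. So for simplicial sets no localisation of $n$-operads can make symmetrisation a Quillen equivalence onto symmetric operads. The underlying difficulty is that $\Ww$-locally constant presheaves form reflective subcategories only when all objects of $\VV$ are \emph{$\Ww$-null}. Here $Z$ is $\Ww$-null if $Z\simeq Z^K$ for every $\Ww$-aspherical space $K$. For $\Ww_k$ this means that $Z$ is $k$-truncated.

We therefore call a presheaf or an operad \emph{$\Ww$-local} if it is $\Ww$-locally constant and has $\Ww$-null values. These objects always form a reflective subcategory. When all objects are null, for instance for $\Ww=\Ww_\infty$, they are the local objects of \cite{BW22}. Write $Op_n^\Ww(\VV)$ and $SO^\Ww(\VV)$ for the resulting localisations of $n$-operads and of symmetric operads.

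\begin{main}\label{A}
Let $\Ww$ be a proper fundamental localiser and let $1\le n<m\le\infty$. The suspension $\Sigma_!:Op_n^\Ww(\VV)\to Op_m^\Ww(\VV)$ is a Quillen equivalence if and only if
\begin{enumerate}
\item[(a)] every $\Ww$-null object of $\VV$ is $(n-2)$-truncated, and
\item[(b)] it induces an equivalence between the homotopy theories of the underlying $\Ww$-local presheaves.
\end{enumerate}
The same criterion applies to $sym_n:Op_n^\Ww(\VV)\to SO^\Ww(\VV)$. For either functor:
\begin{enumerate}
\item The conditions hold for every $\VV$ if and only if $S^{n-1}$ is $\Ww$-aspherical.
\item If $n\ge2$ and $\Ww\subseteq\Ww_1$, they hold if and only if \textup{(a)} holds and every $\Ww$-local presheaf on $S^{n-1}$ is constant.
\item If $n\ge2$ and $\Ww=\Ww_k$ with $1\le k\le\infty$, they hold if and only if $k\le n-2$ or every $k$-truncated object of $\VV$ is $(n-3)$-truncated.
\end{enumerate}
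\end{main}

Conditions (a) and (b) are independent. Our criterion also settles the original formulation, in which no nullity is imposed.

\begin{main}\label{B}
Let $2\le n<\infty$ and $1\le k\le\infty$. Desymmetrisation is an equivalence from the homotopy theory of symmetric operads in $\VV$ to that of $\Ww_k$-locally constant $n$-operads if and only if
\begin{itemize}
\item $\VV$ is $(n-3)$-truncated, or
\item $\VV$ is $(n-2)$-truncated and $k\le n-2$.
\end{itemize}
The same holds with $\Ww_k$-locally constant $m$-operads, $n<m\le\infty$, in place of symmetric operads.
\end{main}

Thus locally constant operads in a $t$-truncated category stabilise for $n\ge t+3$, and in general not for $n=t+2$ as stated in \cite[Corollary 14.1.3]{BW22}. The Baez--Dolan theorem \cite[Theorem 14.2.1]{BW22} is correct in its full range $n\ge t+2$, because it only needs desymmetrisation to be fully faithful.

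The other general problem studied in \cite{BW22} is to decide when the localisation of algebras is computed on underlying presheaves. The sufficient conditions given there include $\Sigma$-freeness and unary tameness; a weaker form of tameness is used for transfer in \cite{BDW23}. Theorem \ref{thm:localisable} gives a necessary and sufficient condition, for an arbitrary substitude in sets and its homotopy coherent algebras.

\begin{remark*}
The use of Beck--Chevalley squares to compare operads is due to Batanin and White. The connection with configuration spaces, and the fact that a cofibrant contractible $n$-operad symmetrises to an $E_n$-operad, are due to Batanin \cite{Bat07,Bat10}. The case $\Ww=\Ww_\infty$ of the localisation of presheaves is Cisinski's \cite{Cis09}. Criteria for recognising the localisation of an $\infty$-operad at unary operations, a problem related to that of Section \ref{sec:localisable}, can be found in \cite{ACP26}.
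\end{remark*}

The paper has two parts. Part \ref{part:one} is general. Section \ref{sec:alg} collects the facts about algebras that we use, Section \ref{sec:presheaves} constructs the localisations of presheaves, and Section \ref{sec:localisable} decides when they lift to algebras. Part \ref{part:two} is about higher braided operads. After recalling $n$-operads in Section \ref{sec:nop}, we compute derived symmetrisation and construct some test operads in Section \ref{sec:sym}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:stab}.

\part{Localisation of algebras of substitudes}\label{part:one}

In this part we work with arbitrary substitudes. We use $\infty$-categories, which allow us to discuss a class of objects before knowing whether it comes from a Bousfield localisation.

\section{Homotopy theory of algebras}\label{sec:alg}

\subsection{Conventions}
Throughout, $\V$ is a presentable symmetric monoidal $\infty$-category, with unit $I$, whose tensor product preserves colimits in each variable. All limits, colimits and Kan extensions are homotopy invariant ones. As in \cite{BW22}, a presheaf on $A$ is a covariant functor $A\to\V$, and these form the $\infty$-category $[A,\V]$. A presheaf is \emph{constant} if it is equivalent to a constant functor. We write $|A|$ for the classifying space of $A$ and $\V^\simeq$ for the maximal $\infty$-groupoid of $\V$.

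An object $Z$ is $t$-truncated if all the spaces $\Map(X,Z)$ are, and $\V$ is $t$-truncated if all its objects are. For $t\ge-1$ the latter says that $S^{t+1}\otimes X\to X$ is an equivalence for every $X$. In that case $K\otimes X\to X$ is an equivalence for every $t$-connected space $K$, and $\V^\simeq$ is $(t+1)$-truncated.

\subsection{Algebras of substitudes}\label{sub:alg}
A \emph{substitude} $(P,A)$ is a coloured symmetric operad $P$ in sets together with an identity-on-objects functor from a small category $A$ to the category of unary operations of $P$. Its \emph{convolution} is
$$\otimes_P^k(X_1,\dots,X_k)(c)=\colim_{(a_1,\dots,a_k)\to c}X_1(a_1)\otimes\dots\otimes X_k(a_k),$$
where the colimit is over the category of elements of $P(-,\dots,-;c)$ on $A^k$. It preserves colimits in each variable. It takes the representables $h_{a_i}=A(a_i,-)\otimes I$ to $P(a_1,\dots,a_k;-)\otimes I$.

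We use the following facts from \cite[\S\S3.1.3, 3.2.2, 3.2.3]{Lur17}. The $\infty$-category $\Alg_P(\V)$ is presentable. The forgetful functor $U:\Alg_P(\V)\to[A,\V]$ is conservative, preserves limits and sifted colimits, and has a left adjoint $F$. Hence it is monadic, with monad
\begin{equation}\label{eq:free}
\Tt X=UFX=\coprod_{k\ge0}\otimes^k_P(X,\dots,X)_{h\Sm_k}.
\end{equation}
Taking $A$ discrete, we see that every algebra is the geometric realisation of its bar resolution, which consists of algebras free on collections of objects.

Suppose that $\V$ underlies a combinatorial symmetric monoidal model category $\VV$ with cofibrant unit, and that the symmetric groups act freely on the operations of $P$. Then strict $P$-algebras in $\VV$ have a transferred semimodel structure, and it presents $\Alg_P(\V)$ \cite[Section 7]{WY24}; see \cite[Theorem 4.10]{Hau19} for the case of full model structures. The comparison commutes with restriction functors. A Quillen adjunction between left Bousfield localisations of such semimodel categories is therefore a Quillen equivalence exactly when its right adjoint induces an equivalence between the $\infty$-categories of local objects.

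\begin{agreement}
The left Bousfield localisation at a set of maps exists as a semimodel category if the generating cofibrations of $\VV$ have cofibrant domains \cite{BW24}. Without this assumption, our statements about Quillen equivalences are to be read as statements about local objects, which is how we prove them.
\end{agreement}

\subsection{Lifting of localisations}
The following lemma is standard; compare \cite{BW21}.

\begin{lemma}\label{lem:lift}
Let $\Tt$ be a monad on an $\infty$-category $\mathcal C$ and let $L$ be a reflective localisation of $\mathcal C$. Suppose that $\Tt$ preserves $L$-equivalences. Then the $\Tt$-algebras with $L$-local underlying object form a reflective subcategory, and the reflection is given by $L$ on underlying objects.
\end{lemma}

\begin{proof}
The endofunctors which preserve $L$-equivalences form a monoidal $\infty$-category containing the algebra $\Tt$. Its action on $\mathcal C$ is compatible with $L$. By \cite[Proposition 2.2.1.9]{Lur17}, applied to the operad for left modules, the localisation adjunction lifts to left $\Tt$-modules.
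\end{proof}

\section{Localisation of presheaf categories}\label{sec:presheaves}

\subsection{Fundamental localisers}
Let $\Ww$ be a proper fundamental localiser. As in \cite{BW22}, we always assume $\Ww\subseteq\Ww_0$. By \cite[Corollary 4.2.18 and Theorem 6.1.11]{Cis06}, there is a set of connected spaces such that $\Ww$ consists of the functors whose nerves are inverted by the nullification $L_\Ww$ with respect to this set. We call a map of spaces a \emph{$\Ww$-equivalence} if $L_\Ww$ inverts it. A space or a small category is \emph{$\Ww$-aspherical} if its map to the point is a $\Ww$-equivalence.

The functor $L_\Ww$ preserves coproducts and $\pi_0$. A map with aspherical homotopy fibres is a $\Ww$-equivalence. The homotopy fibres of $K\to L_\Ww K$ are aspherical \cite[Theorem 1.H.2]{Far96}.

For $\Ww_k$ the functor $L_\Ww$ is $k$-truncation, and for $\Ww_\infty$ it is the identity. The inclusion $\Ww\subseteq\Ww_1$ means that all $\Ww$-aspherical spaces are simply connected.

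\subsection{Local presheaves}

\begin{definition}[{\cite[\S9.2]{BW22}}]
A presheaf $X$ on $A$ is \emph{$\Ww$-locally constant} if $u^*X$ is constant for every functor $u:B\to A$ with $B$ aspherical. These presheaves form a full subcategory $LC_\Ww[A,\V]$.
\end{definition}

The arrow category is aspherical, so such an $X$ is \emph{locally constant}: it inverts all morphisms, and is classified by a map $|A|\to\V^\simeq$. Every map of spaces $K\to|A|$ is realised by a functor to $A$. So the condition says that $K\to|A|\to\V^\simeq$ is null-homotopic whenever $K$ is aspherical. In this form it makes sense for presheaves on any space.

\begin{definition}
An object $Z\in\V$ is \emph{$\Ww$-null} if $Z\to Z^K$ is an equivalence for every aspherical $K$. Let $\V_\Ww$ be the full subcategory of null objects. The \emph{$\Ww$-local presheaves} are the objects of
$$[A,\V]^\Ww=LC_\Ww[A,\V_\Ww].$$
\end{definition}

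The subcategory $\V_\Ww$ is the accessible localisation of $\V$ at the maps $K\otimes X\to X$ with $K$ aspherical. This class is stable under tensor products with objects. Hence $\V_\Ww$ again satisfies our assumptions on $\V$, and $\Alg_P(\V_\Ww)$ is the full subcategory of $\Alg_P(\V)$ on the algebras with null components \cite[Proposition 2.2.1.9]{Lur17}.

The first part of the next proposition is a version of Zabrodsky's lemma.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item Restriction identifies $[L_\Ww|A|,\V_\Ww]$ with $[A,\V]^\Ww$. In particular, $[A,\V]^\Ww$ is an accessible localisation of $[A,\V]$, and a $\Ww$-equivalence $A\to A'$ induces an equivalence $[A',\V]^\Ww\to[A,\V]^\Ww$.
\item If $X$ is $\Ww$-local and $K\to K'$ is a $\Ww$-equivalence of spaces over $|A|$, then $\lim_{K'}X\to\lim_KX$ is an equivalence.
\item A presheaf $X$ is $\Ww$-local if and only if $\lim_Bu^*X\to X(ub)$ is an equivalence for all $u:B\to A$ with $B$ aspherical and all $b\in B$.
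\item The subcategory $LC_\Ww[A,\V]$ is reflective in $[A,\V]$ for every $A$ if and only if $\V_\Ww=\V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $q:|A|\to L_\Ww|A|$ be the canonical map. The functor $q_*$ takes limits over the homotopy fibres $K_y$ of $q$, which are aspherical. If $Y$ has null values, the unit $Y\to q_*q^*Y$ has components $Y(y)\to Y(y)^{K_y}$ and is an equivalence. Moreover $q^*Y$ is local, because every map from an aspherical space to $L_\Ww|A|$ is null-homotopic. If $X$ is local, it is constant with null value on each $K_y$. So $q_*X$ has null values and $q^*q_*X\to X$ is an equivalence. The reflection is left Kan extension to $L_\Ww|A|$ followed by the reflection onto $\V_\Ww$.

(2) By (1), restriction from $K'$ to $K$ is fully faithful on local presheaves. Apply this to maps from constant presheaves with null value to $X$.

(3) If $u^*X$ is constant with null value $Z$, its limit is $Z^{|B|}\simeq Z$. Conversely, the condition implies that each $u^*X$ is constant. Applied to constant functors $u$, it implies that the values of $X$ are null.

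(4) One direction follows from (1). For the other, let $B$ be aspherical, so that $LC_\Ww[B,\V]$ consists of the constant presheaves. Choose $b\in B$ and $X\in\V$. Suppose that the left Kan extension $b_!X$ has a reflection, constant with value $Y$, and let $i:X\to Y$ be adjoint to the reflection map. Testing against constant presheaves shows that the composite
$$X\stackrel{i}{\longrightarrow}Y\stackrel{b}{\longrightarrow}|B|\otimes Y$$
is an equivalence. The second map thus has a right inverse, and the projection is a left inverse. So both maps are equivalences, and $|B|\otimes X\to X$ is an equivalence. As $B$ and $X$ were arbitrary, all objects are null.
\end{proof}

\begin{remark}
By (4), the localisations described in \cite[Lemma 9.3.1 and Theorem 9.3.5]{BW22} exist for all $A$ only if $\V_\Ww=\V$. In that case they agree with ours. The construction there starts by inverting the maps $X\to\colim_BX$, with constant target, for presheaves $X$ on an aspherical $B$. By (3), inverting the left Kan extensions of these maps along all functors $B\to A$ produces $[A,\V]^\Ww$ in general.
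\end{remark}

\section{Localisable substitudes}\label{sec:localisable}

\subsection{The criterion}
An algebra is \emph{$\Ww$-local} if its underlying presheaf is. The local algebras form an accessible localisation of $\Alg_P(\V)$: we invert the images under $F$ of a generating set of local equivalences of presheaves.

\begin{definition}
A substitude $(P,A)$ is \emph{$\Ww$-localisable} if, for every $\V$, the functor $U$ preserves $\Ww$-local equivalences.
\end{definition}

The functor $F$ always preserves local equivalences. By Lemma \ref{lem:lift}, the substitude is therefore localisable if and only if $\Tt=UF$ preserves them. In that case $U$ commutes with the localisations, and the local equivalences of algebras are created in presheaves. This is the homotopy invariant content of left localisability in \cite[\S10.2]{BW22}. The definition there also asks $U$ to preserve projectively cofibrant objects; we neither need nor claim this.

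Let $E(a_1,\dots,a_k)$ be the classifying space of the category of elements of the functor $P(a_1,\dots,a_k;-)$ on $A$. It is a space over $|A|$, contravariant in each $a_i$.

\begin{theorem}\label{thm:localisable}
A substitude $(P,A)$ is $\Ww$-localisable if and only if the map
\begin{equation}\label{eq:crit}
E(ub,a_2,\dots,a_k)\longrightarrow\colim_{b'\in B^{op}}E(ub',a_2,\dots,a_k)
\end{equation}
is a $\Ww$-equivalence for all $k\ge1$, all $a_2,\dots,a_k\in A$, all $u:B\to A$ with $B$ aspherical, and all $b\in B$.
\end{theorem}

\begin{proof}
Suppose that $(P,A)$ is localisable, and let $\V$ be spaces. By Proposition \ref{prop:local}(3), the map $f:h_{ub}\to\colim_{b'\in B^{op}}h_{ub'}$ is a local equivalence. Hence so is $\Tt(f\sqcup h_{a_2}\sqcup\dots\sqcup h_{a_k})$. By \eqref{eq:free}, this map is a coproduct of maps, one of which is $\otimes_P^k(f,h_{a_2},\dots,h_{a_k})$. The functor $\colim_A$ takes local equivalences to $\Ww$-equivalences, since its right adjoint takes null spaces to local presheaves. As $L_\Ww$ preserves coproducts, the colimit of our summand is a $\Ww$-equivalence. This colimit is \eqref{eq:crit}.

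Conversely, suppose that the condition holds. Local equivalences are closed under colimits. They are also closed under tensoring with objects of $\V$, since local presheaves are closed under internal homs out of such objects by Proposition \ref{prop:local}(3). By \eqref{eq:free} and symmetry, it suffices to show that the convolution preserves local equivalences in its first variable. The presheaves $h_a\otimes X$ generate $[A,\V]$ under colimits. So it is enough to treat the functor $\otimes^k_P(-,h_{a_2},\dots,h_{a_k})$.

We show that its right adjoint $R$ preserves local presheaves. For a local $Z$ we have
$$(RZ)(a)=\lim_{E(a,a_2,\dots,a_k)}Z .$$
Hence $\lim_Bu^*RZ$ is the limit of $Z$ over the target of \eqref{eq:crit}. By Proposition \ref{prop:local}(2), the map $\lim_Bu^*RZ\to(RZ)(ub)$ is an equivalence. So $RZ$ is local by Proposition \ref{prop:local}(3).
\end{proof}

\subsection{First consequences}

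\begin{corollary}
A substitude is $\Ww_\infty$-localisable if and only if $E$ takes every morphism of $A$, in every variable, to an equivalence. If this holds and the components of the spaces $E(a_1,\dots,a_k)$ are contractible, then it is $\Ww$-localisable for every $\Ww\subseteq\Ww_1$.
\end{corollary}

\begin{proof}
For necessity in the first statement, take $B$ to be the arrow category. Under either of the sufficient conditions, the diagram in \eqref{eq:crit} is constant. The map then has the form $E\to E\times|B|$, and is a $\Ww$-equivalence.
\end{proof}

The hypothesis of the second statement holds for the constantly disconnected substitudes of \cite[Theorem 10.2.6]{BW22}, whether or not they are unary tame.

\begin{example}
Let $C$ be a small symmetric monoidal category. Put $A=C$ and $P(a_1,\dots,a_k;c)=C(a_1\otimes\dots\otimes a_k,c)$. All the spaces $E$ are contractible, so this substitude is $\Ww$-localisable for every $\Ww$. This treats, for homotopy coherent lax symmetric monoidal functors, the symmetric case of the question raised at the end of \cite[\S10.3]{BW22}.
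\end{example}

\part{Higher braided operads}\label{part:two}

In this part we specialise to $n$-operads and determine when they stabilise.

\section{$n$-operads}\label{sec:nop}

\subsection{$n$-ordinals and configuration spaces}
An \emph{$n$-relation} on a finite set $R$ assigns to each pair of distinct elements an orientation and a level $p\in\{0,\dots,n-1\}$; we write $i<_pj$. It is \emph{acyclic} if the orientations form a linear order. It is \emph{total} if $i<_pj<_ql$ implies $i<_{\min(p,q)}l$. We write $S\le c$ if every pair has either a strictly smaller level in $S$ than in $c$, or the same level and orientation. This is the domination relation of \cite[\S11.1]{BW22}.

The total $n$-relations on $R$ form the Milgram poset $\JJ_n(R)$. For any $n$-relation $c$ put
$$\JJ_n(R)_{\le c}=\{S\in\JJ_n(R)\mid S\le c\}.$$
The group $\Sm_r$ acts freely on $\JJ_n(r)=\JJ_n(\{1,\dots,r\})$. The quotient is the category $\QQ_n(r)$ of $n$-ordinals of arity $r$ and quasibijections. Let $\QQ_n=\coprod_r\QQ_n(r)$, and let $[-]:\QQ_n\to\Sm$ be the resulting functor to the groupoid of symmetric groups. Its homotopy fibre in arity $r$ is $\JJ_n(r)$.

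An increasing injection from the set of $n$ levels to the set of $m$ levels gives a \emph{suspension} functor $\sus:\QQ_n\to\QQ_m$ over $\Sm$. Any such suspension may be used below. The case $m=\infty$ is the union along the suspensions that add a new lowest level.

The next lemma belongs to the theory of Fox--Neuwirth cells and complete graph operads; see \cite{Ber97,Bat07,BM22}. We include a proof.

\begin{lemma}\label{lem:cells}
There are $\Sm_r$-equivariant weak equivalences $|\JJ_n(r)|\simeq\Conf_r(\RR^n)$, under which suspension corresponds to a coordinate inclusion $\RR^n\subset\RR^m$. If $c$ is acyclic, then $|\JJ_n(R)_{\le c}|$ is contractible.
\end{lemma}

\begin{proof}
Number the coordinates of $\RR^n$ from $0$ to $n-1$. A configuration $x\in\Conf_R(\RR^n)$ defines a total relation $t(x)$: put $i<_pj$ if the first nonzero coordinate of $x_j-x_i$ is the $p$-th, and is positive. Let $U_c=\{x\mid t(x)\le c\}$. Thus $x\in U_c$ if and only if, whenever $i<_pj$ in $c$, the vector $x_j-x_i$ avoids the closed set
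$$H_p=\{v\mid v^0=\dots=v^{p-1}=0,\ v^p\le0\}.$$
In particular $U_c$ is open.

Let $c$ be acyclic, and choose $\iota:R\to\RR$ increasing for its linear order. The configuration with all coordinates equal to $\iota$ lies in $U_c$. For $q=n-1,\dots,0$ in turn, move the $q$-th coordinates of $x\in U_c$ linearly to $\iota$. Consider a pair $i<_pj$ during step $q$.
\begin{itemize}
\item If $p<q$, its condition does not involve the moving coordinate.
\item If $p=q$, then either an earlier coordinate of $x_j-x_i$ is nonzero, or the $p$-th coordinate is positive at both ends of the motion.
\item If $p>q$, the $p$-th coordinate already equals $\iota(j)-\iota(i)>0$.
\end{itemize}
So the motion stays in $U_c$, and $U_c$ is contractible. This applies in particular to total relations.

We use the following form of the van Kampen theorem \cite[Theorem A.3.1]{Lur17}. A space is the homotopy colimit of a poset-indexed diagram of open subsets if, for each point, the indices of the subsets containing it form a weakly contractible poset. Cover $U_c$ by the $U_S$ with $S\in\JJ_n(R)_{\le c}$. The poset attached to a point $x$ has the least element $t(x)$. Hence $|\JJ_n(R)_{\le c}|\simeq U_c\simeq*$. The same argument with all $S\in\JJ_n(r)$ gives the first statement, naturally in permutations and suspensions.
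\end{proof}

Thus $\JJ_n(r)$ is $(n-2)$-connected, and
$$|\JJ_n(2)|\simeq S^{n-1},\qquad|\QQ_n(2)|\simeq\RP^{n-1}.$$
For $n<m$ the map $|\JJ_n(2)|\to|\JJ_m(2)|$ is null-homotopic. Passing to filtered unions, we see that $\JJ_\infty(r)$ and, for acyclic $c$, the posets $\JJ_\infty(R)_{\le c}$ are weakly contractible.

\subsection{The substitude for $n$-operads}
We recall its description from \cite[Section 12]{BB17} and \cite[\S13.1]{BW22}. An \emph{$n$-tree} $\tau$ is a finite rooted tree with a total $n$-relation on the incoming edges of each vertex $v$. This gives $v$ an $n$-ordinal $T_v$, and makes $\tau$ planar. We allow vertices of arity $0$ and $1$, as well as the tree with no vertices. Two leaves are compared by the incoming edges along which their paths to the root first meet. This defines an acyclic $n$-relation $c(\tau)$ on the leaves.

The colours of $O^{(n)}$ are the $n$-ordinals. An operation $(T_1,\dots,T_k)\to S$ is an isomorphism class of $n$-trees with set of leaves $S$ and numbered vertices of types $T_1,\dots,T_k$, such that $S\le c(\tau)$. The symmetric groups act freely, and the unary operations form $\QQ_n^{op}$. We put $Op_n(\V)=\Alg_{O^{(n)}}(\V)$.

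The substitude $(SO,\Sm^{op})$ for symmetric operads is defined in the same way from planar trees, with no condition on the labelling of the leaves. Forgetting or suspending levels gives adjunctions
$$sym_n:Op_n(\V)\rightleftarrows SO(\V):des_n,\qquad\Sigma_!:Op_n(\V)\rightleftarrows Op_m(\V):\Sigma^*.$$
We have $des_n=\Sigma^*des_m$, and on underlying presheaves the right adjoints are $[-]^*$ and $\sus^*$. For an operad or a presheaf $X$ we write $X(r)$ for its restriction to $\QQ_n(r)^{op}$.

\begin{agreement}
We allow the index $m$ to take one further value $\sy>\infty$. We put $\QQ_\sy=\Sm$, $\JJ_\sy(r)=*$ and $Op_\sy=SO$. For $m=\sy$ the functors $\sus$, $\Sigma_!$ and $\Sigma^*$ are $[-]$, $sym_n$ and $des_n$.
\end{agreement}

\begin{proposition}
The substitude $(O^{(n)},\QQ_n^{op})$ is $\Ww$-localisable if and only if $K\to|\QQ_n(r)|\to B\Sm_r$ is null-homotopic for every $r$ and every map from an aspherical space $K$. This holds if $\Ww\subseteq\Ww_1$. It fails for $\Ww_0$ when $n\ge2$.
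\end{proposition}

\begin{proof}
The category of elements of $O^{(n)}(T_1,\dots,T_k;-)$ is the coproduct of the posets $(\JJ_n(R)_{\le c(\tau)})^{op}$, where $\tau$ runs over the $n$-trees with these numbered vertices and $R$ is the set of leaves of $\tau$. By Lemma \ref{lem:cells}, $E(T_1,\dots,T_k)$ is equivalent to the set of such trees. A quasibijection at the first vertex acts through its underlying permutation of the incoming edges.

If the condition holds, the diagram in \eqref{eq:crit} is therefore constant, and Theorem \ref{thm:localisable} applies. If it fails, some loop in an aspherical category over $\QQ_n(r)^{op}$ gives a nontrivial permutation. Take $k=2$ and consider the $r$ trees obtained by grafting the second vertex onto an input of the first. The loop permutes them nontrivially, so \eqref{eq:crit} is not injective on $\pi_0$. For $\Ww_0$ and $n\ge2$, take $K=\RP^{n-1}$.
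\end{proof}

Thus \cite[Theorem 13.0.1]{BW22} needs a restriction on $\Ww$. Our stabilisation theorem does not use localisability, and it applies to all $\Ww$.

\section{Symmetrisation}\label{sec:sym}

\subsection{The homotopy Beck--Chevalley property}
The following is the derived form of \cite[Proposition 11.3.2]{BW22}. We give a direct proof, which needs no cofibrancy statement for presheaves.

\begin{theorem}\label{thm:BC}
For $1\le n\le\infty$, the Beck--Chevalley transformation $[-]_!U\to U\,sym_n$ is an equivalence.
\end{theorem}

\begin{proof}
Both functors preserve geometric realisations. So it suffices to consider the free $n$-operad $A$ on a collection $(X_T)$. Put $X_\tau=\bigotimes_vX_{T_v}$, and let $\tau$ run over the $n$-trees with leaves $\{1,\dots,r\}$. The restriction of $UA$ to $\JJ_n(r)^{op}$ is
$$S\longmapsto\coprod_{\tau\,:\,S\le c(\tau)}X_\tau ,$$
and its structure maps are inclusions of summands. The value of $[-]_!UA$ in arity $r$ is the colimit of this diagram, namely
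$$\coprod_\tau|\JJ_n(r)_{\le c(\tau)}|\otimes X_\tau .$$
On the other hand, $sym_nA$ is the free symmetric operad on the collection $j\mapsto\coprod_{|T|=j}X_T$. In arity $r$ it is $\coprod_\tau X_\tau$. The Beck--Chevalley map is the projection, which is an equivalence by Lemma \ref{lem:cells}.
\end{proof}

\begin{corollary}\label{cor:ff}
Let $1\le n<\infty$.
\begin{enumerate}
\item In arity $r$, the counit $sym_ndes_nB\to B$ is the projection
$$\Conf_r(\RR^n)\otimes B(r)\to B(r).$$
\item The functor $des_n$ is fully faithful if and only if $\V$ is $(n-2)$-truncated.
\item Suppose that $\V$ is $(n-2)$-truncated and $n\le l\le\sy$. Then $des_l$ and $[-]^*:[\Sm^{op},\V]\to[\QQ_l^{op},\V]$ are fully faithful. Their essential images consist of the operads, respectively presheaves, which are constant on each $\JJ_l(r)^{op}$. If $l>n$, these are all the locally constant ones.
\end{enumerate}
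\end{corollary}

\begin{proof}
By Theorem \ref{thm:BC}, the functor $U$ takes the unit and counit of $sym_l\dashv des_l$ to those of $[-]_!\dashv[-]^*$. A presheaf restricted from $\Sm^{op}$ is constant on $\JJ_l(r)^{op}$, and (1) follows.

If $des_n$ is fully faithful, apply (1) to the free operad on an object $X$ with trivial action in arity $2$. We find that $S^{n-1}\otimes X\to X$ is an equivalence for every $X$. So $\V$ is $(n-2)$-truncated.

Now let $\V$ be $(n-2)$-truncated. Since $\JJ_l(r)$ is $(n-2)$-connected, the counits are equivalences. The unit at a presheaf $X$ has components $X_S\to\colim_{\JJ_l(r)^{op}}X$. These are equivalences exactly when $X$ is constant on each $\JJ_l(r)^{op}$. Finally, if $l>n$, then $\JJ_l(r)$ is $(n-1)$-connected and $\V^\simeq$ is $(n-1)$-truncated. So every map $|\JJ_l(r)|\to\V^\simeq$ is null-homotopic.
\end{proof}

\subsection{Test operads}
To prove that our conditions are necessary, we need operads with prescribed components. In this subsection $n$ may also be $\infty$ or $\sy$. Call an operad or a presheaf \emph{positive} if it is initial in arity $0$.

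\begin{lemma}\label{lem:trunc}
Let $q\ge2$. Every positive operad $A$ has a map $A\to A^{\le q}$ which is an equivalence in arities at most $q$ and whose target is terminal in higher arities. Any map with these properties is a reflection onto the positive operads which are terminal in arities greater than $q$.
\end{lemma}

\begin{proof}
A tree without leaves has a nullary vertex, so $\Tt$ restricts to a monad on positive presheaves. A tree with at most $q$ leaves and no nullary vertex has only vertices of arity at most $q$. So this monad preserves the maps which are equivalences in arities at most $q$. Apply Lemma \ref{lem:lift} to the localisation which replaces the higher arities by terminal objects.
\end{proof}

Let $X$ be a presheaf on $\QQ_n(r)^{op}$ with $r\ge2$. Extend it by initial objects to the other arities, and put
$$N(X)=(FX)^{\le r}.$$
This operad is $I$ in arity $1$, is $X$ in arity $r$, and is initial or terminal in every other arity. By Lemma \ref{lem:trunc},
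\begin{equation}\label{eq:N}
\Map(N(X),N(Y))\simeq\Map(X,Y),\qquad\Sigma^*N(X)\simeq N(\sus^*X).
\end{equation}
The first equivalence is given by restriction to arity $r$.

These operads will detect condition (b). To detect (a) we also prescribe a composition law. Let $K_n$ be the constant presheaf $I$ on $\QQ_n(2)^{op}$, and let $H_n=(FK_n)(3)$.

\begin{lemma}\label{lem:prescribe}
For every map $\phi:H_n\to Y$ of presheaves on $\QQ_n(3)^{op}$, there is a map of operads $FK_n\to B$ which is an equivalence in arities at most $2$, which is $\phi$ in arity $3$, and whose target is terminal in higher arities.
\end{lemma}

\begin{proof}
Let $B_0$ be the pushout of $FK_n\leftarrow FH_n\to FY$. It is the realisation of the bar construction, whose operad of $i$-simplices is $F(K_n\sqcup H_n^{\sqcup i}\sqcup Y)$. In arities at most $2$, this simplicial object is constant and agrees with $FK_n$. In arity $3$ it is $H_n\sqcup H_n^{\sqcup i}\sqcup Y$, the bar construction for the pushout of $H_n\stackrel{id}{\leftarrow}H_n\stackrel{\phi}{\to}Y$. Since $U$ preserves realisations, $B_0(3)\simeq Y$. Take $B=B_0^{\le3}$.
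\end{proof}

\begin{lemma}\label{lem:three}
The colimit of $H_n$ is $D_n\otimes I$, where $D_n=|\JJ_n(2)|\times|\QQ_n(2)|$. The canonical map $FK_n\to\Sigma^*FK_m$ induces the map $D_n\to D_m$ given by suspension on both factors.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BC}, the colimit is the object of homotopy $\Sm_3$-orbits of $(sym_nFK_n)(3)$. The operad $sym_nFK_n$ is free on the $\Sm_2$-object $M=[-]_!K_n=|\JJ_n(2)|\otimes I$.

There are three nonplanar trees with two binary vertices and leaves $\{1,2,3\}$, and $\Sm_3$ permutes them transitively. The stabiliser of one of them exchanges the two inputs of its upper vertex. So $(sym_nFK_n)(3)$ is induced from $M\otimes M$, with $\Sm_2$ acting on the second factor only. Its homotopy orbits are $M\otimes M_{h\Sm_2}=D_n\otimes I$. This calculation is natural in $M$, which gives the second statement.
\end{proof}

\section{Stabilisation}\label{sec:stab}

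\subsection{The criterion for stabilisation}
Let $LCO_n^\Ww(\V)\subset Op_n(\V)$ be the full subcategory of operads with $\Ww$-locally constant underlying presheaf. The $\Ww$-local operads are the objects of $LCO_n^\Ww(\V_\Ww)$. A result about $LCO^\Ww_n(\V)$ for all $\V$ therefore covers both notions.

\begin{theorem}\label{thm:main}
Let $1\le n<\infty$ and $n<m\le\sy$. The functor
$$\Sigma^*:LCO_m^\Ww(\V)\to LCO_n^\Ww(\V)$$
is an equivalence if and only if
\begin{enumerate}
\item[(a)] $\V$ is $(n-2)$-truncated, and
\item[(b)] $\sus^*:LC_\Ww[\QQ_m^{op},\V]\to LC_\Ww[\QQ_n^{op},\V]$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a) and (b). By Corollary \ref{cor:ff}, the functors $des_n$ and $des_m$ are fully faithful, and the image of $des_m$ contains $LCO_m^\Ww(\V)$. Since $des_n=\Sigma^*des_m$, our functor is fully faithful.

Let $A\in LCO_n^\Ww(\V)$. By (b), we have $UA\simeq\sus^*X$ with $X$ a $\Ww$-locally constant presheaf on $\QQ_m^{op}$. By Corollary \ref{cor:ff}(3), $X$ is the restriction of a presheaf $Y$ on $\Sm^{op}$. So $UA$ is constant on each $\JJ_n(r)^{op}$, and $A\simeq des_nB$ for some $B$. The presheaves $UB$ and $Y$ have equivalent restrictions to $\QQ_n^{op}$, so they are equivalent. Hence $des_mB$ has underlying presheaf $X$ and lies in $LCO_m^\Ww(\V)$. Its image under $\Sigma^*$ is $A$.

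Conversely, assume that $\Sigma^*$ is an equivalence. We prove (b) one arity at a time. In arities $0$ and $1$ the functor $\sus$ is an isomorphism. In arity $r\ge2$, the operad $N(X)$ is $\Ww$-locally constant whenever $X$ is. So $\sus^*$ is fully faithful by \eqref{eq:N}. It is essentially surjective because $N(X)\simeq\Sigma^*B$ implies $X\simeq\sus^*B(r)$.

It remains to prove (a). Let $Z\in\V$ and let $\psi:S^{n-1}\to\Map(I,Z)$ be any map. Write $\underline Z$ for the constant presheaf $Z$ in arity $3$. By Lemma \ref{lem:three}, the composite
$$D_n=S^{n-1}\times\RP^{n-1}\stackrel{pr_1}{\longrightarrow}S^{n-1}\stackrel{\psi}{\longrightarrow}\Map(I,Z)$$
corresponds to a map $\phi:H_n\to\underline Z$. Let $f:FK_n\to B$ be given by Lemma \ref{lem:prescribe}. Every $B(r)$ is constant, so $B\simeq\Sigma^*B'$ with $B'\in LCO_m^\Ww(\V)$.

We know that $\sus^*$ is fully faithful on $\Ww$-locally constant presheaves. So the equivalences $K_n\simeq\sus^*B'(2)$ and $\sus^*B'(3)\simeq\underline Z$ are restrictions of equivalences $K_m\simeq B'(2)$ and $B'(3)\simeq\underline Z$. The first of these defines a map $FK_m\to B'$. The composite
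$$FK_n\to\Sigma^*FK_m\to\Sigma^*B'\simeq B$$
agrees with $f$ on generators, and so is homotopic to $f$. In arity $3$, this factors $\phi$ through the restriction of a map $H_m\to\underline Z$.

By Lemma \ref{lem:three}, $\psi\circ pr_1$ therefore extends over $D_m$ up to homotopy. Fixing a point of $\RP^{n-1}$, we see that $\psi$ factors through $|\JJ_n(2)|\to|\JJ_m(2)|$. So $\psi$ is null-homotopic.

Replacing $Z$ by an internal hom, we conclude that every map $S^{n-1}\to\Map(X,Z)$ is null-homotopic, for all $X$ and $Z$. Take $Z=S^{n-1}\otimes X$ and the map adjoint to the identity. Then the identity of $Z$ factors through the projection $S^{n-1}\otimes X\to X$. The projection also has a section, so it is an equivalence. This is (a).
\end{proof}

When $\Ww\subseteq\Ww_1$, both conditions are detected by a single sphere. In particular they do not depend on $m$.

\begin{theorem}\label{thm:sphere}
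Let $n\ge2$ and $\Ww\subseteq\Ww_1$. The conditions of Theorem \ref{thm:main} hold if and only if the constant presheaf functor
$$\V\to LC_\Ww[S^{n-1},\V]$$
is an equivalence.
\end{theorem}

\begin{proof}
This functor is fully faithful exactly when (a) holds. So we assume (a), and show that (b) holds if and only if every $\Ww$-locally constant presheaf on $S^{n-1}$ is constant.

Suppose that the latter holds. Every map from an aspherical space to $B\Sm_r$ is null-homotopic. So for $l=n,m$ we have functors
$$[-]^*:[\Sm^{op},\V]\to LC_\Ww[\QQ_l^{op},\V].$$
By Corollary \ref{cor:ff}(3), both are fully faithful, and the one for $l=m$ is an equivalence. Let $X\in LC_\Ww[\QQ_n^{op},\V]$. Its classifying map $|\JJ_n(r)|\to\V^\simeq$ is zero on $\pi_{n-1}$ by our hypothesis. The source is $(n-2)$-connected and the target is $(n-1)$-truncated, so this map is null-homotopic. Hence the functor for $l=n$ is an equivalence too, and (b) follows.

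Conversely, assume (b). Let $X$ be a $\Ww$-locally constant presheaf on $S^{n-1}$, with value $Z$. Let $\pi:S^{n-1}\to\RP^{n-1}$ be the double cover and $a$ the antipodal map. The cover is trivial over every aspherical space, so $\pi_*X$ is $\Ww$-locally constant. By (b), it is restricted from $\QQ_m(2)^{op}$. As $|\JJ_n(2)|\to|\JJ_m(2)|$ is null-homotopic, the presheaf $\pi^*\pi_*X\simeq X\times a^*X$ is constant.

Identify the value of $a^*X$ at the base point with $Z$. The monodromy $\Omega S^{n-1}\to\Map(Z,Z)$ of $X$ is obtained from that of $X\times a^*X$ by the operation $g\mapsto pr_1\circ g\circ\Delta$. It is therefore null-homotopic as a pointed map. So the classifying map of $X$ is zero on $\pi_{n-1}$, and $X$ is constant.
\end{proof}

\begin{corollary}\label{cor:Wk}
Let $n\ge2$ and $\Ww=\Ww_k$ with $1\le k\le\infty$. The conditions of Theorem \ref{thm:main} hold if and only if $\V$ is $(n-3)$-truncated, or $\V$ is $(n-2)$-truncated and $k\le n-2$.
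\end{corollary}

\begin{proof}
We may assume that $\V$ is $(n-2)$-truncated. If $k\le n-2$, then $S^{n-1}$ is aspherical and Theorem \ref{thm:sphere} applies.

Let $k\ge n-1$. Since $\V^\simeq$ is $(n-1)$-truncated, every presheaf on $S^{n-1}$ is $\Ww_k$-locally constant. The condition is then that $\V\to[S^{n-1},\V]$ is an equivalence. This holds if $\V$ is $(n-3)$-truncated.

Conversely, suppose that it holds. Let $x$ be a point of $S^{n-1}$ and let $X\in\V$. The presheaf $x_!X$ has colimit $X$, and its unit map to the constant presheaf $X$ is an equivalence. At $x$ this is the projection $\Omega S^{n-1}\otimes X\to X$. For $n\ge3$ the map $S^{n-2}\to\Omega S^{n-1}$ is an equivalence after $(n-2)$-truncation, and for $n=2$ it has a retraction. In both cases $S^{n-2}\otimes X\to X$ is an equivalence. So $\V$ is $(n-3)$-truncated.
\end{proof}

\subsection{The model categorical statements}
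Let $\VV$ be a combinatorial symmetric monoidal model category with cofibrant unit and underlying $\infty$-category $\V$. By definition, $Op_n^\Ww(\VV)$ is the left Bousfield localisation of strict $n$-operads whose local objects are the $\Ww$-local operads. It presents $LCO^\Ww_n(\V_\Ww)$. The functor $\Sigma^*$ preserves local objects, so $\Sigma_!$ is left Quillen for these localisations.

\begin{proof}[Proof of Theorem \ref{A}]
By Subsection \ref{sub:alg}, the criterion is Theorem \ref{thm:main} applied to $\V_\Ww$. Statement (2) is Theorem \ref{thm:sphere} for $\V_\Ww$. Statement (3) is Corollary \ref{cor:Wk} for $\V_{\Ww_k}$, which is automatically $(n-2)$-truncated if $k\le n-2$.

We prove (1). If (a) holds for simplicial sets, then $Z\to Z^{S^{n-1}}$ is an equivalence for every $\Ww$-null space $Z$. So $S^{n-1}$ is aspherical. Conversely, let $S^{n-1}$ be aspherical. Then (a) holds in every $\VV$. In particular all null spaces are $(n-2)$-truncated, so every $(n-2)$-connected space is aspherical. Thus $\QQ_n\to\Sm$ and $\QQ_m\to\Sm$ have aspherical homotopy fibres, and $\sus$ is a $\Ww$-equivalence. Condition (b) follows from Proposition \ref{prop:local}(1).
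\end{proof}

For example, if $1\le k\le n-2$, then in every $\VV$ the $\Ww_k$-local $n$-operads are equivalent to the symmetric operads with $k$-truncated components. Statement (1) also covers $\Ww_0$ for all $n\ge2$, although the substitude is not $\Ww_0$-localisable.

\begin{proof}[Proof of Theorem \ref{B}]
Since $k\ge1$, every symmetric operad is $\Ww_k$-locally constant. Apply Corollary \ref{cor:Wk} to $\V$ itself, with $m=\sy$ or $m\le\infty$.
\end{proof}

\begin{example}
Suppose that $\VV$ is not $(n-2)$-truncated, as is the case for simplicial sets and for chain complexes over a nonzero ring. Then $des_n$ is not fully faithful, by Corollary \ref{cor:ff}. So there is no left Bousfield localisation of $Op_n(\VV)$ on which $sym_n$ is a Quillen equivalence to $SO(\VV)$.
\end{example}

\begin{example}
Let $\VV$ be groupoids and let $n=3$. The unit tangent bundle of $\RP^2\simeq|\QQ_3(2)|$ defines a locally constant presheaf $X$ of $1$-types. Its pullback to $S^2$ has total space $\RP^3$, so it is not constant. Hence $N(X)$ is a locally constant $3$-operad which is not a desymmetrisation. It is also $\Ww_2$-locally constant. Here (a) holds and (b) fails.

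This is a counterexample to the endpoints $k=n-1$ of \cite[Theorem 14.1.2]{BW22} and $n=k+2$ of \cite[Corollary 14.1.3]{BW22}. The shift arises because $\JJ_n(r)$, for $r\ge2$, is $(n-2)$-connected but not $(n-1)$-connected; compare \cite[Theorem 11.1.7(4)]{BW22}.
\end{example}

\begin{example}
Condition (b) does not imply (a). In Theorem \ref{thm:main}, take $\V$ to be the derived category of $\mathbb Q$, with $\Ww=\Ww_0$, $m=\sy$ and $n\ge3$ odd. The unordered configuration spaces of $\RR^n$ are rationally acyclic \cite[Chapter III]{CLM76}, and so are the $B\Sm_r$. In each arity, both categories in (b) consist of the constant presheaves and are equivalent to $\V$. So the underlying presheaves stabilise, but the operads do not.
\end{example}

\begin{example}
If $\Ww\not\subseteq\Ww_1$, the answer can depend on $m$. Let $\Ww$ be generated by the group $\mathbb Z/2$, and let $\VV$ be sets. By Miller's theorem \cite{Mil84}, the space of pointed maps from $B\mathbb Z/2$ to a finite dimensional complex is contractible. So $|\QQ_n(r)|$ is $\Ww$-null for finite $n$, and every locally constant presheaf on $\QQ_n^{op}$ is $\Ww$-local. On the other hand, an $\Sm_r$-set is $\Ww$-local only if the action is trivial. Hence $\Sigma_!$ is a Quillen equivalence for $3\le n<m<\infty$, but not for $m=\infty$.
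\end{example}

\subsection{Outside the stable range}
The failure of full faithfulness can also be measured exactly.

\begin{proposition}
Let $1\le n<\infty$ and $j\ge-1$. The functor $des_n$ induces $j$-truncated maps on all mapping spaces if and only if $\V$ is $(n+j)$-truncated.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the class of maps $f$ in $\V$ such that $\Map(f,Z)$ is $j$-truncated for every $Z$. It is closed under composition, colimits and tensoring with objects.

Suppose that $\V$ is $(n+j)$-truncated. Let $K$ be $(n-2)$-connected and $Y=\Map(X,Z)$. Evaluation $Y^K\to Y$ at a point is $(j+1)$-truncated, so its section $Y\to Y^K$ is $j$-truncated. Thus $K\otimes X\to X$ lies in $\mathcal E$. By Corollary \ref{cor:ff}(1), the components of the counit $\epsilon:sym_ndes_nA\to A$ lie in $\mathcal E$. By \eqref{eq:free}, so do the components of all the maps $\Tt^iU\epsilon$, where $\Tt$ is the monad on collections. The bar resolution now expresses $\Map(\epsilon,B)$ as a limit of $j$-truncated maps. This is the map induced by $des_n$ on $\Map(A,B)$.

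Conversely, take $A=N(\Sm_2\otimes X)$ and $B=N(Z)$, where $Z$ is placed in arity $2$ with the trivial action. By \eqref{eq:N}, the induced map is $Y\to Y^{S^{n-1}}$ with $Y=\Map(X,Z)$. Its fibres over constant maps are the $n$-fold loop spaces of $Y$. If these are $j$-truncated, then $Y$ is $(n+j)$-truncated.
\end{proof}

\subsection{Baez--Dolan stabilisation}
Let $\mathcal G_n$ be a cofibrant replacement of the constant $n$-operad $des_n(Com)$. The map $sym_n(\mathcal G_n)\to Com$ represents the counit at $Com$. If $\VV$ is $t$-truncated and $n\ge t+2$, it is a weak equivalence by Corollary \ref{cor:ff}.

This is the only consequence of operadic stabilisation used in the proof of \cite[Theorem 14.2.1]{BW22}, so that theorem holds as stated. Algebras over $\mathcal G_n$ stabilise for $n\ge t+2$. By Theorem \ref{B}, locally constant operads in a category which is $t$-truncated but not $(t-1)$-truncated stabilise exactly one step later.

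\end{document}
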